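\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\Y{\mathcal{Y}}
\def\Cc{\mathcal{C}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\begin{center}
{\Large\bf Hopf actions on vertex operator algebras:\\[2pt] fusion rules and quantum dimensions}
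\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Three conjectures of Dong and Wang on Hopf actions on a simple vertex operator algebra are settled. The kernel of every action is a Hopf ideal with cocommutative quotient. If the action is semisimple, the fusion rules of the multiplicity spaces equal the tensor product multiplicities of the Hopf algebra. If the Hopf algebra is finite dimensional, the quantum dimensions of the multiplicity spaces, whenever defined, equal the dimensions of the corresponding simple modules. The last statement is false for the circle group. None of these results assumes rationality, $C_2$-cofiniteness or the existence of a tensor category.
\end{abstract}

\section{Introduction}

Hopf actions on vertex operator algebras were introduced by Dong and Wang \cite{DW} as a common framework for automorphisms and derivations. Let $V$ be a simple vertex operator algebra (VOA) which is semisimple under the action of a Hopf algebra $H$. Extending the duality for compact groups in \cite{DLM1}, they obtained a decomposition
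$$V=\bigoplus_{i\in I}M_i\otimes V_{M_i},$$
where the $M_i$ are inequivalent simple $H$-modules and the $V_{M_i}$ are inequivalent simple $V^H$-modules. In analogy with \cite{EW}, they also showed that $H$ is a group algebra if it is finite dimensional and the action is inner faithful. They proposed three statements for an arbitrary Hopf algebra $H$:

\smallskip
(A) The kernel of the action is a Hopf ideal, whether or not the action is semisimple \cite[Section 1]{DW}.

(B) The fusion rule $N_{V_{M_i}\,V_{M_j}}^{V_{M_l}}$ equals $\dim\Hom_H(M_l,M_i\otimes M_j)$ \cite[Remark 4.3]{DW}.

(C) $\qdim_{V^H}V_{M_i}=\dim M_i$ for all $i\in I$ \cite[Remark 3.9]{DW}.
\smallskip

Each of these is known under further hypotheses. Dong, Ren and Yang \cite{DRY} proved (A) for finite dimensional $H$ acting on a $\pi_2$-injective vertex algebra; see \cite{Y} for superalgebras. For general $H$ they showed that the kernel is a bialgebra ideal, and they expected an inner faithful $H$ to be cocommutative. The inequality $\geq$ in (B) is due to \cite{T,DW}. Equality was proved for finite groups in the regular setting in \cite{DRX}. McRae \cite{Mc} proved it for compact groups, provided that the $V_{M_i}$ lie in a vertex tensor category; the abelian case is treated in \cite{CM,CKLR}. Statement (C) was obtained for finite groups in \cite{DJX,DRX} from modular invariance, which requires rationality and $C_2$-cofiniteness.

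Our results are as follows. First, we prove (A) and the expectation of \cite{DRY} for all Hopf algebras and all $\pi_2$-injective vertex algebras (Theorem \ref{tA}). The Hopf algebras acting inner faithfully on $V$ are exactly the Hopf subalgebras of $U(\Der V)\#\C[\Aut V]$. This needs only one step beyond \cite{DRY}, which concerns the antipode.

Second, we prove (B) in full (Theorem \ref{tB}). In fact, the tensor product of $V_{M_i}$ and $V_{M_j}$ exists among all $V^H$-modules and is the expected one. Thus the hypothesis in McRae's theorem always holds for a simple VOA. The main point is that an intertwining operator for $V^H$ has rational correlation functions with an $H$-invariant \emph{pair} of fields of $V$, although neither field belongs to $V^H$. This lets us imitate Galois descent for commutative rings \cite{CHR}.

Third, we prove (C) for every finite dimensional $H$ (Theorem \ref{tC}). The only assumption is that the characters converge, which is needed to define quantum dimensions. The idea is to tensor $V$ with a negative definite lattice vertex algebra, so that an eigenvector of an automorphism produces operators $A,B$ with $[A,B]=1$. As an application, twisted modules of a simple, rational, $C_2$-cofinite VOA lie strictly above the least untwisted conformal weight (Corollary \ref{cpos}).

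Finally, we show that (C) is false in general (Theorem \ref{tD}). There is a circle action on a simple VOA of CFT type for which the multiplicity spaces of the nontrivial characters have quantum dimensions $0$ and $\infty$. This VOA is not self-dual, and we do not decide (C) for groups of positive dimension acting on self-dual VOAs.

The paper is organized as follows. Section 2 collects the facts we need on Hopf algebras and VOAs. Sections 3, 4 and 5 treat (A), (B) and (C), respectively. The counterexample is constructed in Section 6. We work over $\C$ and use \cite{FHL,K,LL} for vertex algebras and \cite{M} for Hopf algebras.

\section{Basics on Hopf algebras and vertex operator algebras}

Let $H$ be a Hopf algebra with comultiplication $\Delta(h)=\sum h_1\otimes h_2$, counit $\epsilon$ and antipode $S$. The following is the Cartier--Kostant theorem.

\begin{Theorem}[{\cite[Section 5.6]{M}}]\label{CK}
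A cocommutative Hopf algebra over $\C$ is isomorphic to $U(\g)\#\C[\Gamma]$, where $\g$ is its Lie algebra of primitive elements and $\Gamma$ is its group of group-like elements.
\end{Theorem}

A bialgebra ideal need not be a Hopf ideal. Criteria such as the next one go back to Nichols \cite{N}. We include a proof for completeness.

\begin{Lemma}\label{biideal}
If $K$ is a bialgebra ideal of $H$ and $B=H/K$ is cocommutative, then $S(K)\subset K$.
\end{Lemma}

\begin{proof}
Let $\pi:H\to B$ be the projection and $C\subset H$ a finite dimensional subcoalgebra. Then $R=\pi(C)^*$ is a commutative subalgebra of $R'=C^*$, and we have an inclusion of convolution algebras
$$R\otimes B=\Hom(\pi(C),B)\subset\Hom(C,B)=R'\otimes B.$$
The element $x=\pi|_C$ of $R\otimes B$ has the inverse $y=\pi S|_C$ in $R'\otimes B$.

Let $\chi:R\to\C$ be an algebra homomorphism and set $x_\chi=(\chi\otimes\Id)x$. Since $R'$ is a faithful finite dimensional left $R$-module, Nakayama's lemma gives $(\ker\chi)R'\neq R'$. So there are $\lambda\in(R')^*$ and $e\in R'$ with $\lambda(e)=1$ and $\lambda(rr')=\chi(r)\lambda(r')$ for $r\in R$, $r'\in R'$. Applying $\lambda\otimes\Id$ to $xy(e\otimes1)=e\otimes1$ shows that $x_\chi$ has a right inverse. By symmetry it has a left inverse.

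Hence $x$ is invertible modulo the nilpotent ideal ${\rm rad}(R)\otimes B$, and so it is invertible in $R\otimes B$. Thus $y\in R\otimes B$, that is, $\pi S(C\cap K)=0$. Since $H$ is the union of its finite dimensional subcoalgebras, the lemma follows.
\end{proof}

For a vertex algebra $V$ we write $Y(u,z)=\sum_n u_nz^{-n-1}$ and $Tu=u_{-2}\1$.

\begin{Definition}[\cite{DW,DRY}]
An \emph{action} of $H$ on a vertex algebra $V$ is an $H$-module structure such that
$$h\1=\epsilon(h)\1,\qquad hY(u,z)v=\sum Y(h_1u,z)h_2v.$$
If $V$ is a VOA we also require $h\omega=\epsilon(h)\omega$. The action is \emph{inner faithful} if no nonzero Hopf ideal annihilates $V$. The vertex algebra $V$ is \emph{$\pi_2$-injective} if the map $\pi_2:V\otimes V\to V((z))$, $u\otimes v\mapsto Y(u,z)v$, is injective.
\end{Definition}

The action commutes with $T$ and with the modes of $V^H=\{v\mid hv=\epsilon(h)v\text{ for all }h\}$. For a VOA it therefore preserves the weight spaces. Automorphisms of a VOA are understood to fix $\omega$, and derivations to annihilate it.

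\begin{Lemma}\label{simple}
Let $V$ be a simple VOA and $0\neq u\in V$. Then

(i) $V$ is $\pi_2$-injective;

(ii) $V$ is spanned by the vectors $u_nv$ with $v\in V$, $n\in\Z$.
\end{Lemma}

\begin{proof}
Part (i) is \cite[Lemma 3.1]{DM}. It is also shown in \cite{DM} that the vectors $v_nu$ span $V$. The span in (ii) is stable under $T$, so it contains these vectors by skew symmetry.
\end{proof}

For a finite dimensional $H$-module $M$ set $V_M=\Hom_H(M,V)$. This is a $V^H$-module, graded by the spaces $\Hom_H(M,V_n)$.

\begin{Theorem}[{\cite[Theorem 3.8]{DW}}]\label{SW}
Let $H$ act semisimply on a simple VOA $V$, and let $M_i$ $(i\in I)$ be the inequivalent simple $H$-modules occurring in $V$. Then $V^H$ is simple and the $V_{M_i}$ are pairwise inequivalent simple $V^H$-modules.
\end{Theorem}

\section{Inner faithful Hopf actions}

In this section $H$ is arbitrary and the action need not be semisimple. Set $\mathbf{H}(V)=U(\Der V)\#\C[\Aut V]$. This Hopf algebra acts on $V$ in the obvious way.

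\begin{Theorem}\label{tA}
Let $V$ be a $\pi_2$-injective vertex algebra, for example a simple VOA.

(i) The kernel $K$ of any action of $H$ on $V$ is a Hopf ideal, and $H/K$ is cocommutative. In particular, an inner faithful action is faithful.

(ii) $\mathbf{H}(V)$ acts faithfully, and every action of $H$ on $V$ comes from a unique Hopf algebra homomorphism $H\to\mathbf{H}(V)$.
\end{Theorem}

\begin{proof}
(i) We begin as in \cite{DW,DRY}. The annihilator of $V\otimes V$ in $H\otimes H$ is $K\otimes H+H\otimes K$. If $k\in K$, then $\epsilon(k)\1=0$ and $\pi_2(\Delta(k)(u\otimes v))=kY(u,z)v=0$. So $K$ is a bialgebra ideal. For $h\in H$, skew symmetry gives
$$\sum Y(h_1u,z)h_2v=he^{zT}Y(v,-z)u=\sum Y(h_2u,z)h_1v.$$
Thus $\Delta(h)-\Delta^{op}(h)$ annihilates $V\otimes V$, and $H/K$ is cocommutative. Now apply Lemma \ref{biideal}.

(ii) By Theorem \ref{CK}, $H/K=U(\g)\#\C[\Gamma]$. The elements of $\g$ act as derivations and those of $\Gamma$ as automorphisms. This gives the required homomorphism. Now take $H=\mathbf{H}(V)$. The projection $H\to H/K$ restricts to injections $\Der V\to\g$ and $\Aut V\to\Gamma$, so it is injective by the PBW theorem. Hence $\mathbf{H}(V)$ acts faithfully, which also gives uniqueness.
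\end{proof}

\begin{Remark}
Absence of zero divisors cannot replace $\pi_2$-injectivity, even for VOAs. Sweedler's Hopf algebra, generated by a group-like element $g$ and a skew primitive element $\xi$, acts inner faithfully on $\C[x,y]$ by $gf=f(x,-y)$ and $\xi f=x(f-gf)/(2y)$. This action preserves degrees. Let $L=\Z\alpha$ be a positive definite even lattice. Then Sweedler's algebra acts inner faithfully on the VOA
$$\bigoplus_{k\geq0}M(1)e^{k\alpha}\otimes\C[x,y]_k\subset V_L\otimes\C[x,y].$$
Taking leading monomials in $x,y$ shows that $Y(u,z)v\neq0$ for all nonzero $u,v$ in this VOA.
\end{Remark}

\section{Intertwining operators}

In this section $H$ acts semisimply on a simple VOA $V$. By Theorem \ref{tA} we may replace $H$ by $H/K$ and assume that it is cocommutative. Let $\Cc$ be the category of finite direct sums of the $M_i$. Modules for $V^H$ are ordinary modules, and $I_{V^H}\binom{X}{U\ U'}$ denotes the space of intertwining operators of the indicated type \cite{FHL}.

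\begin{Lemma}\label{closed}
$\Cc$ is closed under tensor products and duals.
\end{Lemma}

\begin{proof}
Let $M,N\subset V$ be simple submodules. By Lemma \ref{simple}(i), finitely many of the $H$-maps $u\otimes v\mapsto u_nv$ embed $M\otimes N$ in a sum of copies of $V$. So $M\otimes N\in\Cc$.

By Lemma \ref{simple}(ii), we can choose $N$ and $n$ so that $u_nv$ has a nonzero component in $V^H$ for some $u\in M$, $v\in N$. Then there is a nonzero $H$-map $M\otimes N\to\C$, and $M^*\cong N$.
\end{proof}

For $M,N\in\Cc$ define $\Y_{M,N}\in I_{V^H}\binom{V_{M\otimes N}}{V_M\ V_N}$ by
$$(\Y_{M,N}(f,z)v)(m\otimes m')=Y(f(m),z)v(m').$$
For compact groups these operators, and the next lemma, appear in \cite{Mc}.

\begin{Lemma}\label{onto}
The coefficients of the series $\Y_{M,N}(f,z)v$ span $V_{M\otimes N}$. In particular, there are finitely many homogeneous $a^k\in V_M$, $b^k\in V_{M^*}$ and integers $n_k$ such that
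\begin{equation}\label{galois}
\sum_k b^k(\mu)_{n_k}a^k(m)=\mu(m)\1\qquad(\mu\in M^*,\ m\in M).
\end{equation}
\end{Lemma}

\begin{proof}
The span is a $V^H$-submodule. Suppose it is proper. By Theorem \ref{SW}, it is annihilated by the map $V_{M\otimes N}\to V_{M_l}$ induced by some nonzero $H$-map $M_l\to M\otimes N$. Let $\tau\neq0$ lie in the image of the latter. Then $\pi_2((f\otimes v)\tau)=0$, and hence $(f\otimes v)\tau=0$, for all $f\in V_M$ and $v\in V_N$. This is impossible, because such maps embed $M$ and $N$ in sums of copies of $V$.

For (\ref{galois}), apply this to the element $\mu\otimes m\mapsto\mu(m)\1$ of $V_{M^*\otimes M}$.
\end{proof}

Now let $X$ be any $V^H$-module and $\Y\in I_{V^H}\binom{X}{V_M\ V_N}$. Fix $\lambda\in\C$ and $w'\in X_\lambda^*$, and set
$$\varphi(a\otimes v)=\<w',\Y(a,1)v\>\qquad(a\in V_M,\ v\in V_N).$$
Let $c\in V^H$ be homogeneous. By the Jacobi identity, there is a function $R_c(s)\in\C[s^{\pm1},(s-1)^{-1}]$ whose expansions at $0$, $1$ and $\infty$ are, respectively,
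\begin{equation}\label{three}
\varphi(a\otimes Y(c,s)v),\quad\varphi(Y(c,s-1)a\otimes v),\quad\<w',Y_X(c,s)\Y(a,1)v\>.
\end{equation}
Choose $C$ such that $X_{\lambda-n}=0$ for all integers $n>C$. Comparing weights in the last series gives
\begin{equation}\label{deg}
\deg R_c\leq C-\wt c.
\end{equation}

We extend this to pairs of fields. The spaces $\Hom(M,V)$ and $\Hom(N,V)$ are $V$-modules by composition. Suppose $\sum_ib^i\otimes f^i\in V_d\otimes V_{d'}$ is $H$-invariant. Then the operators $\sum_ib^i_mf^i_n$ and $\sum_if^i_nb^i_m$ commute with $H$, so they preserve $V_M$ and $V_N$.

\begin{Lemma}\label{rational}
For $a\in V_M$ and $v\in V_N$ there are $\ell\geq0$ and $P\in\C[t,s]$ such that the rational function
$$F=P/p,\qquad p(t,s)=\big((t-s)ts(t-1)(s-1)\big)^\ell,$$
has the expansions
\begin{align*}
E_0&=\varphi\Big(a\otimes\sum_iY(b^i,t)Y(f^i,s)v\Big)&&\text{in }\C((t))((s)),\\
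E_1&=\varphi\Big(\sum_iY(f^i,s-1)Y(b^i,t-1)a\otimes v\Big)&&\text{in }\C((s-1))((t-1)).
\end{align*}
\end{Lemma}

\begin{proof}
For large $\ell$, locality gives $pE_0\in\C[[t,s]]$ and $pE_1\in\C[[t-1,s-1]]$. We may also write
$$\sum_iY(b^i,z)f^i=\sum_{n\geq-\ell}c^nz^n,\qquad c^n\in V^H,\quad\wt c^n=d+d'+n.$$
By locality and weak associativity in the $V$-modules $\Hom(N,V)$ and $\Hom(M,V)$,
\begin{align*}
(pE_0)(s+z,s)&=p(s+z,s)\sum_n\varphi(a\otimes Y(c^n,s)v)z^n,\\
(pE_1)(s+z,s)&=p(s+z,s)\sum_n\varphi(Y(c^n,s-1)a\otimes v)z^n.
\end{align*}
Define $P_n\in\C[s^{\pm1},(s-1)^{-1}]$ by
$$p(s+z,s)\sum_nR_{c^n}(s)z^n=\sum_{n\geq0}P_n(s)z^n.$$
By (\ref{three}), the expansion of $P_n$ at $s=0$ is the coefficient of $z^n$ in $(pE_0)(s+z,s)\in\C[[s,z]]$. So $P_n$ has no pole at $0$. In the same way it has no pole at $1$, and hence it is a polynomial.

Since $p$ has total degree $5\ell$, (\ref{deg}) gives $\deg P_n\leq C+5\ell-d-d'-n$. Therefore $P_n=0$ for large $n$. The polynomial $P=\sum_nP_n(s)(t-s)^n$ satisfies $pE_0=P$ and $pE_1=P$, as required.
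\end{proof}

\begin{Theorem}\label{tB}
Let a Hopf algebra $H$ act semisimply on a simple VOA $V$. For $M,N\in\Cc$ and every $V^H$-module $X$, the map
$$\Hom_{V^H}(V_{M\otimes N},X)\to I_{V^H}\binom{X}{V_M\ V_N},\qquad\psi\mapsto\psi\circ\Y_{M,N},$$
is an isomorphism. In particular, for all $i,j,l\in I$,
$$N_{V_{M_i}\,V_{M_j}}^{V_{M_l}}=\dim\Hom_H(M_l,M_i\otimes M_j).$$
\end{Theorem}

\begin{proof}
Injectivity follows from Lemma \ref{onto}. For surjectivity, let $\Y$, $w'$ and $\varphi$ be as above, and fix $a^k,b^k,n_k$ as in (\ref{galois}). Let $\{m_i\}$ and $\{\mu^i\}$ be dual bases of $M$ and $M^*$. Let $f\in V_M$ and $v\in V_N$ be homogeneous. We divide the proof into three parts.

(1) \emph{A residue formula for $\Y$.} The tensor $\sum_ib^k(\mu^i)\otimes f(m_i)$ is $H$-invariant. Let $F^k(t,s)$ be the function given by Lemma \ref{rational} for this tensor and the vectors $a^k,v$. Consider the rational function
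$$\rho(s)=\sum_k\Res_{t=1}(t-1)^{n_k}F^k(t,s).$$
By the second expansion in Lemma \ref{rational}, its expansion at $s=1$ is
$$\varphi\Big(\sum_{i,k}Y(f(m_i),s-1)\,b^k(\mu^i)_{n_k}a^k\otimes v\Big).$$
By (\ref{galois}), the first tensor factor is the map $m\mapsto Y(f(m),s-1)\1$, which is $e^{(s-1)L(-1)}f$. By the $L(-1)$-derivative property, the series above is therefore the Taylor series at $1$ of
$$\<w',\Y(f,s)v\>=\varphi(f\otimes v)\,s^{\lambda-\wt f-\wt v}.$$
Since $\rho$ is rational, either the exponent is an integer or $\varphi(f\otimes v)=0$. Thus $\Y$ involves only integral powers, and $\<w',\Y(f,s)v\>=\rho(s)$.

(2) \emph{Expansion at $s=0$.} Write $F^k=\sum_rF^k_r(t)s^{-r-1}$ in $\C(t)((s))$. The denominator of $F^k$ vanishes near $(t,s)=(1,0)$ only along $t=1$ and $s=0$, so the residue can be taken term by term. Writing $\Y(f,s)=\sum_r\Y_r(f)s^{-r-1}$, we get
\begin{equation}\label{coef}
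\<w',\Y_r(f)v\>=\sum_k\Res_{t=1}(t-1)^{n_k}F^k_r(t).
\end{equation}
By the first expansion in Lemma \ref{rational}, $F^k_r$ is the rational function whose expansion at $t=0$ is
$$\varphi\Big(a^k\otimes\sum_iY(b^k(\mu^i),t)\,f(m_i)_rv\Big).$$
This series depends on $f,r,v$ only through the vectors $f(m_i)_rv\in\Hom(N,V)$. So it depends only, and linearly, on the element $(\Y_{M,N})_r(f)v$ of $V_{M\otimes N}$.

(3) \emph{Construction of $\psi$.} By (\ref{coef}), every linear relation among the vectors $(\Y_{M,N})_r(f)v$ also holds among the numbers $\<w',\Y_r(f)v\>$. Since $\lambda$ and $w'$ are arbitrary, it holds among the vectors $\Y_r(f)v$. By Lemma \ref{onto}, there is a linear map $\psi:V_{M\otimes N}\to X$ with $\Y=\psi\circ\Y_{M,N}$. For $c\in V^H$, both $\Y$ and $\Y_{M,N}$ satisfy the commutator formula
$$c_n\Y(f,z)v=\Y(f,z)c_nv+\sum_{j\geq0}\binom njz^{n-j}\Y(c_jf,z)v.$$
Hence $\psi$ commutes with $c_n$, and it is a $V^H$-module homomorphism.

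The formula for the fusion rules now follows from Theorem \ref{SW}.
\end{proof}

Let $G$ be a compact Lie group acting faithfully and continuously on a simple VOA $V$. McRae \cite[Section 4]{Mc} proved that the conclusion of the next corollary holds whenever all intertwining operators among the $V_{M_i}$ arise from $G$-module homomorphisms. Theorem \ref{tB} for $H=\C[G]$ verifies this hypothesis.

\begin{Corollary}
The finite direct sums of simple $V^G$-modules occurring in $V$ form a vertex tensor category, which is braided tensor equivalent to the category of finite dimensional continuous $G$-modules.
\end{Corollary}

\section{Quantum dimensions}

For a graded space $W$ with finite dimensional pieces write $\ch W=\sum_n(\dim W_n)q^n$. Following \cite{DJX}, if the series converge for $0<q<1$, we set
$$\qdim_{V^H}V_M=\lim_{q\to1^-}\frac{\ch V_M}{\ch V^H}.$$

We use the lattice vertex algebra $V_L$ of $L=\Z\alpha$ with $(\alpha,\alpha)=-2p$, where $p$ is a positive integer \cite{K,LL}. The cocycle can be taken to be trivial. Then $V_L=\bigoplus_{k\in\Z}Fe^{k\alpha}$, where $F=\C[x_1,x_2,\ldots]=\bigoplus_{\ell\geq0}F_\ell$ and $x_n=\alpha(-n)$ has degree $n$. The space $F_\ell e^{k\alpha}$ has weight $\ell-pk^2$.

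For $x\in F$, let $\theta_r(x)$ be the component of degree $r$ of
$$\theta(x)=\exp\Big(\sum_{n\geq1}\frac{x_n}{n}\Big)\,x(x_1+2p,x_2+2p,\ldots).$$
The standard formula for $Y(e^\alpha,z)$ gives
\begin{equation}\label{lattice}
Y(e^\alpha,z)\,xe^{-\alpha}=\sum_{r\geq0}\theta_r(x)z^{2p-\ell+r}\qquad(x\in F_\ell).
\end{equation}

\begin{Lemma}\label{weyl}
Let $u$ be a nonzero homogeneous vector in a simple VOA $V$. For large $p$ there is a homogeneous $b\in V\otimes Fe^{-\alpha}$ such that $(u\otimes e^\alpha)_0b=\1$ in $V\otimes V_L$.
\end{Lemma}

\begin{proof}
By Lemma \ref{simple}(ii), we can write $\1=\sum_ju_{n_j}v^j$ with $v^j$ homogeneous of weight $n_j+1-\wt u$. Choose $R\geq0$ such that $u_{n_j+r}v^j=0$ for all $j$ and all $r>R$. Take $p$ so large that $\ell_j=2p-n_j>2R$ for all $j$.

We claim that if $\ell>2R$, then $\theta$ maps $F_\ell$ onto the quotient ring $F/F_{>R}$. It maps $F_{\leq R}$ onto this ring, because translation of the variables is a bijection of $F_{\leq R}$ and the exponential is a unit. If $y\in F_r$ with $r\leq R$, then $x_{\ell-r}y\in F_\ell$ and $\ell-r>R$. Hence $\theta(x_{\ell-r}y)\equiv2p\,\theta(y)$ modulo $F_{>R}$. This proves the claim.

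Choose $y^j\in F_{\ell_j}$ with $\theta(y^j)\equiv1$ modulo $F_{>R}$, and set $b=\sum_jv^j\otimes y^je^{-\alpha}$. This vector has weight $p+1-\wt u$. By (\ref{lattice}),
$$(u\otimes e^\alpha)_0b=\sum_j\sum_{r\geq0}u_{n_j+r}v^j\otimes\theta_r(y^j)=\sum_ju_{n_j}v^j\otimes1=\1.\qedhere$$
\end{proof}

\begin{Theorem}\label{trace}
Let $g\neq1$ be an automorphism of finite order of a simple VOA $V$. Let $W=\bigoplus_{n\in\Z}W_n$ be a nonzero graded $V$-module, bounded below, such that $\ch W$ converges for $0<q<1$. Let $\hat g$ be a grading preserving operator of finite order on $W$ with $\hat gY_W(v,z)=Y_W(gv,z)\hat g$. Then
$$\lim_{q\to1^-}\frac{\sum_n(\tr_{W_n}\hat g)q^n}{\ch W}=0.$$
\end{Theorem}

\begin{proof}
Choose a nonzero homogeneous $u\in V$ with $gu=\zeta u$ and $\zeta\neq1$, and take $p$ and $b$ from Lemma \ref{weyl}. On the $V\otimes V_L$-module $W\otimes V_L$ consider the operators $A=(u\otimes e^\alpha)_0$ and $B=b_{-1}$. The commutator formula gives
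$$[A,B]=\big((u\otimes e^\alpha)_0b\big)_{-1}=\Id.$$
Letting $\hat g$ act on the first tensor factor, we also have $\hat gA=\zeta A\hat g$.

Grade $X_k=W\otimes Fe^{k\alpha}$ by the sum of the degrees in $W$ and $F$. All the $X_k$ have the same character $\chi=\ch W\ch F$ and the same graded trace $\chi_g=\big(\sum_n(\tr_{W_n}\hat g)q^n\big)\ch F$. The maps $A:X_k\to X_{k+1}$ and $B^k:X_k\to X_0$ are homogeneous, say of degrees $d_k$ and $e_k$.

Let $\Omega_k=X_k\cap\ker A$. For $w\in\ker A$ we have $A^kB^kw=k!\,w$, and $A^kB^jw=0$ if $j<k$. So the map $\bigoplus_{k\geq0}\Omega_k\to X_0$, $(w_k)\mapsto\sum B^kw_k$, is injective. Hence for every $n\geq1$,
\begin{equation}\label{small}
\sum_{k=0}^{n-1}q^{e_k}\ch\Omega_k\leq\chi.
\end{equation}

Let $Q_k=X_{k+1}/AX_k$, so that $\ch Q_k=\chi-q^{d_k}(\chi-\ch\Omega_k)$. Write $\ch_g$ for the graded trace of $\hat g$. Then
$$\chi_g=\zeta q^{d_k}(\chi_g-\ch_g\Omega_k)+\ch_gQ_k.$$
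Since $\hat g$ has finite order, $|\ch_g|\leq\ch$ on $\Omega_k$ and $Q_k$. It follows that
$$|1-\zeta q^{d_k}|\,|\chi_g|\leq(1-q^{d_k})\chi+2q^{d_k}\ch\Omega_k.$$
Divide by $\chi$, sum over $0\leq k<n$, and let $q\to1^-$ with $n$ fixed. By (\ref{small}),
$$n\,|1-\zeta|\,\limsup_{q\to1^-}\frac{|\chi_g|}{\chi}\leq2.$$
As $n$ is arbitrary, the theorem follows.
\end{proof}

\begin{Theorem}\label{tC}
Let a finite dimensional Hopf algebra $H$ act on a simple VOA $V$. Then the action is semisimple. If the series $\ch V_{M_i}$ converge for $0<q<1$, then $\qdim_{V^H}V_{M_i}=\dim M_i$ for all $i\in I$.
\end{Theorem}

\begin{proof}
By Theorems \ref{tA} and \ref{CK}, $H$ acts through $\C[\Gamma]$ for a finite subgroup $\Gamma$ of $\Aut V$. So the action is semisimple, $I$ is finite and $\ch V$ converges. Moreover,
$$\ch V_{M_i}=\frac1{|\Gamma|}\sum_{g\in\Gamma}(\tr_{M_i}g^{-1})\tr_V\big(gq^{L(0)}\big).$$
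By Theorem \ref{trace} with $W=V$, the ratio $\ch V_{M_i}/\ch V$ tends to $\dim M_i/|\Gamma|$. Now divide by the same limit for the trivial module.
\end{proof}

Theorem \ref{trace} also bears on the positivity of conformal weights in orbifold theory. This question was studied by M\"oller \cite{Mo}, who proved the non-strict form of the following inequality for holomorphic $V$.

\begin{Corollary}\label{cpos}
Let $V$ be a simple, rational, $C_2$-cofinite VOA, and let $\rho_{\min}$ be the least conformal weight of its irreducible modules. Let $g\neq1$ be an automorphism of finite order. Then the conformal weight $\rho$ of every irreducible $g$-twisted $V$-module $M$ satisfies ${\rm Re}\,\rho>\rho_{\min}$.
\end{Corollary}

\begin{proof}
Write $Z_M(\tau)=\tr_Me^{2\pi i\tau(L(0)-c/24)}$. We use the following results of \cite{Z,DLM2}:

(a) The central charge $c$ and the untwisted conformal weights are rational, and the functions $Z_M$ and $Z_W$, for irreducible $V$-modules $W$, converge on the upper half plane.

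(b) The span of the functions $Z_W$ is invariant under $\tau\mapsto-1/\tau$.

(c) $Z_M(-1/\tau)$ is a linear combination of functions $\tr_W\hat g^{\pm1}e^{2\pi i\tau(L(0)-c/24)}$, where $W$ runs over the $g$-stable irreducible $V$-modules and $\hat g$ implements $g$ on $W$.

By Schur's lemma, we can rescale each $\hat g$ to have finite order. Let $y\to0^+$ and put $E=e^{2\pi(c/24-\rho_{\min})/y}$. By (b), $Z_W(iy)=O(E)$. By (c) and Theorem \ref{trace}, $Z_M(i/y)=o(E)$. But $|Z_M(i/y)|$ is asymptotic to $(\dim M_\rho)\,e^{2\pi(c/24-{\rm Re}\,\rho)/y}$, and the inequality follows.
\end{proof}

\section{A circle action}

In this section we show that (C) fails for infinite dimensional $H$. We construct a simple VOA in which the positively charged generators have much smaller weights than their negatively charged partners.

Let $W_c$ be the universal vertex algebra generated by a conformal vector of central charge $c$ and a vector $h$ of weight one, whose modes satisfy
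\begin{equation}\label{HV}
[h(m),h(n)]=0,\qquad[L(m),h(n)]=-nh(m+n)+(m^2+m)\delta_{m+n,0}.
\end{equation}
This is a vacuum module for the twisted Heisenberg--Virasoro algebra at level zero \cite{B}. The vector $h$ generates the commutative subalgebra $P=\C[h(-1),h(-2),\ldots]$. Let $\m$ be the augmentation ideal of $P$.

For $i\geq1$ let $\Lambda_i$ be the free fermion vertex superalgebra generated by odd vectors $b^i,d^i$. The only nonzero anticommutators are $[b^i_m,d^i_n]_+=\delta_{m+n,-1}$. It has a conformal vector $\omega^i$, of central charge $\kappa_i$ say, for which $b^i$ and $d^i$ are primary of weights $i$ and $1-i$ \cite[Section 5.1]{K}. Set
$$\mathcal{A}^s=W_{-\kappa_1-\cdots-\kappa_s}\otimes\Lambda_1\otimes\cdots\otimes\Lambda_s.$$
The universal property gives a homomorphism $W_c\to W_{c-\kappa_{s+1}}\otimes\Lambda_{s+1}$ with $\omega\mapsto\omega+\omega^{s+1}$ and $h\mapsto h$. It induces a homomorphism $\mathcal{A}^s\to\mathcal{A}^{s+1}$ preserving the total conformal vectors.

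The direct limit $\mathcal{A}$ is a vertex superalgebra with a conformal vector $\omega$ satisfying (\ref{HV}). It contains $P\otimes\Lambda$, where $\Lambda=\bigotimes_i\Lambda_i$, and this subalgebra is annihilated by $h(n)$ for $n\geq0$. The circle group acts on $\mathcal{A}$, fixing $\omega$ and $h$ and giving $b^i$ charge $1$ and $d^i$ charge $-1$.

We use $h$ as an affine connection. If $x\in P\otimes\Lambda$ is primary of weight $\lambda$, set
$$\nabla x=(L(-1)-\lambda h(-1))x\in P\otimes\Lambda.$$
By (\ref{HV}), $L(1)\nabla x=2\lambda x-\lambda(h(0)+2)x=0$, and $L(m)\nabla x=0$ for $m\geq2$. So $\nabla x$ is primary of weight $\lambda+1$. Put
$$c^i=\nabla^{N_i}d^i,\qquad N_i=i^2+i-1.$$
Then $c^i$ is primary of weight $i^2$. It is a $P$-linear combination of the $T^jd^i$, and $c^i\equiv T^{N_i}d^i$ modulo $\m\otimes\Lambda$.

Let $\mathcal{B}$ be the subalgebra generated by $h$ and all the $b^i,c^i$. Let $\tilde V$ be the subalgebra generated by $\omega$ and $\mathcal{B}$.

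\begin{Lemma}\label{B}
$\mathcal{B}$ is a free $P$-module on the ordered square-free monomials in the $b^i_{-n},c^i_{-n}$ $(i,n\geq1)$ applied to $\1$. Every nonzero subspace of $\mathcal{B}/\m\mathcal{B}$ which is stable under all modes contains $\1$.
\end{Lemma}

\begin{proof}
On $P\otimes\Lambda$, the anticommutator of a mode of $b^i$ with a mode of $c^i$ is multiplication by an element of $P$. All other pairs of modes of the generators of $\mathcal{B}$ supercommute. So the monomials span $\mathcal{B}$ over $P$.

Modulo $\m\otimes\Lambda$ they become nonzero multiples of the distinct monomials in the $b^i_{-n}$ $(n\geq1)$ and $d^i_{-n}$ $(n>N_i)$. Taking the terms of lowest polynomial degree in a relation shows that they are linearly independent over $P$. Thus $\mathcal{B}/\m\mathcal{B}$ is the exterior algebra on these variables. The nonnegative modes of $b^i$ and $T^{N_i}d^i$ include nonzero multiples of all the partial derivatives, which proves the last assertion.
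\end{proof}

\begin{Lemma}\label{tildeV}
Let $U$ be the enveloping algebra of the Lie algebra spanned by the $L(-n)$, $n\geq2$. The map $\pi:U\otimes\mathcal{B}\to\tilde V$ is bijective, and $\tilde V$ is simple.
\end{Lemma}

\begin{proof}
The operators $L(m)$ with $m\geq-1$ preserve $\mathcal{B}$, since $b^i,c^i$ are primary and $L(m)h\in P$. Hence the image of $\pi$ is stable under all $L(m)$ and all modes of $\mathcal{B}$, so $\pi$ is onto.

Let $0\neq\xi\in U\otimes\mathcal{B}$, and let $J$ be the $\tilde V$-submodule generated by $\pi(\xi)$. Both remaining assertions follow if we show that $\1\in J$.

(1) \emph{$J\cap\mathcal{B}\neq0$.} Filter $U\otimes\mathcal{B}$ by the PBW degree. The associated graded space is $\C[t_2,t_3,\ldots]\otimes\mathcal{B}$, where $t_m$ is the symbol of $L(-m)$. Suppose $\xi$ has degree $k\geq1$ and symbol $\sigma$. Let $n$ be the largest index such that $t_n$ occurs in $\sigma$. We have
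$$[h(n),L(-m)]=nh(n-m)-n(n-1)\delta_{m,n},$$
and the nonnegative modes of $h$ annihilate $\mathcal{B}$. Therefore $h(n)\pi(\xi)=\pi(\xi')$, where $\xi'$ has degree $k-1$ and symbol $-n(n-1)\,\partial\sigma/\partial t_n\neq0$. Repeating this gives a nonzero $x\in J\cap\mathcal{B}$.

(2) \emph{$J\cap\mathcal{B}\not\subset\m\mathcal{B}$.} Suppose $x\in\m^k\mathcal{B}\setminus\m^{k+1}\mathcal{B}$ with $k\geq1$. By (\ref{HV}), for $n\geq1$ the operator $L(n)$ maps $\m^k\mathcal{B}$ into $\m^{k-1}\mathcal{B}$. It induces $(n^2+n)\,\partial/\partial h(-n)$ on the associated graded space. So $L(n)x\notin\m^k\mathcal{B}$ for some $n$, and we can repeat until $k=0$.

(3) By Lemma \ref{B}, $J$ now contains an element of $\1+\m\mathcal{B}$. Since $J$ is stable under $L(0)$ and $\m\mathcal{B}$ has only positive weights, $\1\in J$.
\end{proof}

Let $V$ be the even part of $\tilde V$, and let $V^{(k)}$ be its subspace of charge $k\in2\Z$. For the group algebra $H$ of the circle group, $V$ is a semisimple $H$-module. The simple $H$-modules occurring in it are one dimensional, their multiplicity spaces are the $V^{(k)}$, and $V^H=V^{(0)}$.

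\begin{Theorem}\label{tD}
$V$ is a simple VOA of CFT type, and $\ch V$ converges for $|q|<1$. For even $k$,
$$\qdim_{V^H}V^{(k)}=\begin{cases}\infty&\text{if }k>0,\\0&\text{if }k<0.\end{cases}$$
\end{Theorem}

\begin{proof}
Let $x$ be the family of numbers $q^{i+n}$ and $y$ the family $q^{i^2+n}$, both indexed by $i\geq1$, $n\geq0$. Let $e_j$ be the $j$-th elementary symmetric function, with $e_j=0$ for $j<0$. By Lemmas \ref{B} and \ref{tildeV},
$$\ch V^{(k)}=(1-q)\prod_{n\geq1}(1-q^n)^{-2}\cdot Z_k,\qquad Z_k=\sum_{j\geq0}e_j(x)e_{j-k}(y).$$
So $V$ is a VOA of CFT type. Its character converges, since for $0<q<1$ the sums of the two families,
$$S_x=\frac q{(1-q)^2},\qquad S_y=\frac1{1-q}\sum_{i\geq1}q^{i^2}=O\big((1-q)^{-3/2}\big),$$
are finite. If $0\neq v\in V$, then the vectors $u_nv$ with $u\in\tilde V$ span a $\tilde V$-submodule by weak associativity, and hence they span $\tilde V$. Taking even parts shows that $V$ is simple.

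All members of $x$ and $y$ lie between $0$ and $1$. Expanding the products $S_xe_j(x)$ and $S_ye_{j-1}(y)$ gives, for $j\geq0$,
$$(S_x-j)e_j(x)\leq(j+1)e_{j+1}(x),\qquad je_j(y)\leq S_ye_{j-1}(y).$$
Fix $k\in\Z$ and put $J=(1-q)^{-7/4}$. For $q$ near $1$ we have $|k|<J<S_x$. Apply the first inequality to the terms of $Z_k$ with $j\leq J$, and the second to those with $j>J$. This gives
$$Z_k\leq\Big(\frac{J+1}{S_x-J}+\frac{S_y}{J-k}\Big)Z_{k+1}.$$
The factor in parentheses is $O((1-q)^{1/4})$. Hence $Z_k/Z_{k+1}\to0$ for every $k\in\Z$, and the theorem follows.
\end{proof}

\begin{Remark}
Since $L(1)h=2\cdot\1$, the VOA $V$ is not self-dual by the criterion of \cite{L}. The construction also uses infinitely many generators. We do not know whether (C) holds for a compact Lie group of positive dimension when $V$ is self-dual or strongly finitely generated. By Theorem \ref{tB}, the fusion rules in the example are $V^{(k)}\times V^{(l)}=V^{(k+l)}$, in spite of its quantum dimensions.
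\end{Remark}

\end{document}
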